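\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{\mathbb Q}
\newcommand{\roi}{\mathcal O}
\newcommand{\crys}{\mathrm{crys}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{The Variational Tate Conjecture for divisors\\ via Dwork's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a smooth, projective family in characteristic $p>0$, a theorem of Morrow says that a divisor on a fibre extends cohomologically to the family exactly when its crystalline class is flat. We give a short proof, in which the transition functions of the line bundle are lifted by solving the equation $g^p=v\phi(g)$ to successively higher orders. It needs no topological cyclic homology, de Rham--Witt complex, Hard Lefschetz theorem or alterations, and it applies to all smooth, proper families.
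\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction and statement of main results}
Let $k$ be a perfect field of characteristic $p>0$, and put $W=W(k)$, $K=W[\frac1p]$. For a $k$-scheme $X$ we write $H^n_\crys(X):=H^n_\crys(X/W)_\Q$, and $\phi$ denotes the action of the absolute Frobenius. A variety is a separated $k$-scheme of finite type. M.~Morrow \cite{Morrow} proposed the following crystalline counterpart of the Variational Hodge Conjecture.

\begin{conjecture}[Morrow]\label{VTC}
Suppose that $X$ and $S$ are smooth varieties, that $f:X\to S$ is smooth and proper, and that $c\in H^{2i}_\crys(X_s)$ is the class of an element of $\CH^i(X_s)_\Q$, for some closed point $s\in S$. Then these four conditions are equivalent:
\begin{description}\itemsep0pt
\item[(deform)] $c$ is the restriction of the class of an element of $\CH^i(X)_\Q$.
\item[(crys-$\phi$)] $c$ is in the image of $H^{2i}_\crys(X)^{\phi=p^i}$.
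\item[(crys)] $c$ is in the image of $H^{2i}_\crys(X)$.
\item[(flat)] $c$ is in the image of $H^0_\crys(S,R^{2i}f_*\roi_{X/K})$.
\end{description}
\end{conjecture}

The main theorem of \cite{Morrow} (Thm.~0.2 $=$ Thm.~1.4 there) is the case in which $i=1$ and $f$ is projective. The purpose of this article is to give a simpler proof of it, which also makes no use of projectivity:

\begin{theorem}[See Thm.~\ref{theorem_global}]\label{intro_global}
Conjecture \ref{VTC} holds for $i=1$ and every smooth, proper $f$.
\end{theorem}

The same argument gives the local statements \cite[Thms.~0.5 \& 3.5]{Morrow}, without supposing that $k$ is algebraically closed or that the family is projective:

\begin{corollary}[See Corol.~\ref{corollary_local}]\label{intro_local}
If $X$ is smooth and proper over $k[[t_1,\dots,t_m]]$, with special fibre $Y$, then an element of $\Pic(Y)[\frac1p]$ comes from $\Pic(X)[\frac1p]$ if and only if its Chern class comes from $H^2_\crys(X)$.
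\end{corollary}

We do not treat Morrow's infinitesimal theorem in higher codimension. The earlier arguments for divisors that we know of are as follows.
\begin{itemize}
\item A.~J.~de Jong \cite{deJong} lifts line bundles over $k[[t]]$ one order at a time. He assumes that the relative crystalline cohomology is locally free and that $H^1(Y,\roi_Y)$ and $H^0(Y,\Omega^1_Y)$ vanish.
\item Morrow \cite{Morrow} proceeds in four stages. He obtains (flat)$\Rightarrow$(crys-$\phi$) from Hard Lefschetz, which is where projectivity enters. He then passes from Frobenius eigenspaces to logarithmic de Rham--Witt cohomology, lifts the line bundle formally using topological cyclic homology, and globalises using N\'eron--Popescu desingularisation, an alteration and a norm. In \cite{Morrow2} he replaces topological cyclic homology by a study of logarithmic de Rham--Witt sheaves on formal schemes.
\item C.~Lazda and A.~P\'al \cite[\S3]{LazdaPal} give the simplest earlier version of the third stage, over $k[[t]]$, by a direct calculation with $d\log$ in the de Rham--Witt complex. They rely on \cite[Prop.~3.2]{Morrow} for the second stage.
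\end{itemize}

Here the first three stages are replaced by a single computation with cochains, given in Section \ref{subsection_proof}. We work with crystalline cohomology relative to a lift $B$ of the base, and choose the Frobenius lift $t_j\mapsto t_j^p$ in coordinates centred at $s$. Condition (flat) then gives a class in $H^2_\crys(X/B)_\Q^{\phi=p}$ at once. Relative cohomology is computed by a cosimplicial \emph{ring}, so the cochains expressing the relation $\phi=p$ can be exponentiated. This produces an equation $g^p=v\phi(g)$, which over $s$ is solved by lifts of the transition functions of a power of the line bundle. Since $\phi$ is $t$-adically contracting, the solution extends uniquely to every order, and uniqueness forces the cocycle condition.

Apart from the foundations of crystalline cohomology, including the isocrystal needed to state (flat), the proof of Theorem \ref{intro_global} quotes only Grothendieck's existence theorem and Artin approximation.

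Several ideas are borrowed. Lemma \ref{lemma_Dwork} is a square-zero form of the Dieudonn\'e--Dwork lemma \cite{Dwork}. Exponentiating a Chern cocycle after multiplying it by a power of $p$ is the method of P.~Berthelot and A.~Ogus in mixed characteristic \cite[Thm.~3.8]{BO83}. The pair of cochains that we lift is, up to normalisation, the usual cocycle for the syntomic Chern class \cite{Kato}. Thus our computation can be seen as an elementary relative case of the relation between $\mathbb G_m$ and syntomic cohomology of weight one; see \cite[\S7]{BhattLurie} for that relation and \cite{AKN} for relative syntomic cohomology. No results of syntomic theory are used. Finally, the norm argument in Section \ref{section_global} is Morrow's, with the alteration removed.

\section{Conjecture \ref{VTC} for divisors}\label{section_global}
Let $f:X\to S$ be a smooth, proper morphism between smooth varieties, and write $X_T:=X\times_ST$. We first record the standard facts which underlie condition (flat).

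\begin{remark}[Ogus' isocrystal]\label{remark_Ogus}
The convergent $F$-isocrystal $R^nf_*\roi_{X/K}$ on $S$ is constructed in \cite[Thms.~3.1 \& 3.7]{Ogus}. It has the following properties.
\begin{enumerate}
\item Its formation commutes with base change in $S$, and its fibre at a closed point $s$ is $H^n_\crys(X_s)$. Each class in $H^n_\crys(X)$ defines a global section, compatibly with base change. We write $[M]$ for the section defined by the Chern class of $M\in\Pic(X)$.
\item Suppose that $S=\Spec B/p$, where $\operatorname{Spf}B$ is a smooth $p$-adic formal $W$-scheme with a lift of Frobenius. Then its value on $B$ is $H^n_\crys(X/B)_\Q$, with the natural Frobenius. Since it is an isocrystal, any $W$-algebra surjection $B\to W(k(s))$ lifting $s$ induces an isomorphism
\[H^n_\crys(X/B)_\Q\otimes_BW(k(s))\cong H^n_\crys(X_s).\]
\item If $S$ is connected, a global section which vanishes at one closed point is zero \cite[Thm.~4.1]{Ogus}. We call this \emph{rigidity}.
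\end{enumerate}
\end{remark}

We now deduce the main theorem from the infinitesimal lifting theorem of the next section.

\begin{theorem}\label{theorem_global}
Let $s$ be a closed point of $S$, let $L\in\Pic(X_s)_\Q$, and put $c:=c_1(L)$. Then conditions {\rm(crys-$\phi$)}, {\rm(crys)} and {\rm(flat)} on $c$ are each equivalent to {\rm(deform)}, that is, to the existence of $\tilde L\in\Pic(X)_\Q$ with $c_1(\tilde L)|_{X_s}=c$.
\end{theorem}

\begin{proof}[Proof (assuming Thm.~\ref{theorem_infinitesimal})]
First Chern classes satisfy $\phi=p$, so (deform) implies (crys-$\phi$). This implies (crys), which implies (flat) by Remark \ref{remark_Ogus}(i). It remains to prove (deform) when $c$ is the value at $s$ of a global section $\gamma$ of $R^2f_*\roi_{X/K}$. We may suppose that $S$ is connected and, after clearing denominators, that $L$ is a line bundle. Since $\phi c=pc$, rigidity gives $\phi\gamma=p\gamma$.

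\emph{Step 1: the formal neighbourhood of $s$.} Choose an affine open neighbourhood $S_0$ of $s$ and an \'etale map $(t_1,\dots,t_m):S_0\to\mathbb A^m_k$ whose fibre over the origin is $\{s\}$. Let $B$ be the $p$-adically complete, formally \'etale lift of $\roi(S_0)$ over $W[t_1,\dots,t_m]$, and let $I=(t_1,\dots,t_m)\subseteq B$. By \'etaleness, $B$ has a lift of Frobenius sending each $t_j$ to $t_j^p$, and
\[B/I^r\cong W(k(s))[t_1,\dots,t_m]/(t_1,\dots,t_m)^r.\]
By Remark \ref{remark_Ogus}(ii), the map $H^1_\crys(X_{S_0}/B)_\Q\to H^1_\crys(X_s)$ is surjective, and the value of $\gamma$ on $B$ is a lift of $c$ to $H^2_\crys(X_{S_0}/B)_\Q^{\phi=p}$. Theorem \ref{theorem_infinitesimal} now gives a power $q$ of $p$ such that $L^q$ lifts to the formal completion of $X$ along $X_s$. By Grothendieck's existence theorem \cite[Thm.~5.1.4]{EGA}, $L^q$ lifts to a line bundle on $X\times_S\Spec\widehat\roi_{S,s}$.

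\emph{Step 2: an \'etale neighbourhood of $s$.} Let $F$ be a functor on $\roi^h_{S,s}$-algebras which commutes with filtered colimits. Artin approximation \cite[Thm.~1.12]{Artin} implies that $F(\roi^h_{S,s})$ and $F(\widehat\roi_{S,s})$ have the same image in $F(k(s))$. Taking $F=\Pic(X\times_S-)$, we obtain a connected, affine \'etale neighbourhood $(T,s')\to(S,s)$ with $k(s')=k(s)$, and $M\in\Pic(X_T)$ whose restriction to the fibre over $s'$ is $L^q$. Rigidity on $T$ gives $[M]=q\gamma|_T$.

\emph{Step 3: the whole of $S$.} Choose a dense open $V\subseteq S$ over which $T\to S$ is finite \'etale, of degree $d\ge1$. The norm of $M$ along $X_{T\times_SV}\to X_V$ is a line bundle on $X_V$. As $X$ is smooth, it extends to some $M'\in\Pic(X)$. Let $V'\to V$ be a connected finite \'etale cover such that $T\times_SV'$ is a disjoint union of $d$ copies of $V'$, and let $\tau_1,\dots,\tau_d:V'\to T$ be the resulting $S$-morphisms. The pullback of $M'$ to $X_{V'}$ is $\bigotimes_j\tau_j^*M$, whence
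\[[M']|_{V'}=\textstyle\sum_j\tau_j^*[M]=dq\,\gamma|_{V'}.\]
Pick a closed point $x'\in V'$, with image $x\in S$. The map $H^2_\crys(X_x)\to H^2_\crys(X_{x'})$ is an extension of scalars, hence injective, so $[M']$ and $dq\gamma$ agree at $x$. By rigidity they are equal. Evaluating at $s$ shows that $\tilde L:=M'^{\,1/dq}$ has the required property.
\end{proof}

\section{Infinitesimal and local forms of Theorem \ref{intro_global}}
Throughout this section $B$ is a Noetherian, $p$-adically complete, $p$-torsion-free ring, equipped with a lift of Frobenius $\phi$ and an ideal $I$. We assume that
\begin{itemize}\itemsep0pt
\item $\phi(I)\subseteq I^2$;
\item $B_r:=B/I^r$ is $p$-torsion-free for all $r\ge1$, and $B_1$ is the ring of Witt vectors of a perfect field.
\end{itemize}
We fix a smooth, proper scheme $X$ over $B/p$, and put $Y_r:=X\otimes_BB_r$ and $Y:=Y_1$. All divided powers are taken to be compatible with those on $(p)$.

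\subsection{Some remarks on the \v Cech--Alexander complex}\label{subsection_remarks}
The material in this subsection is standard. Choose a finite affine open cover $\{U_i\}$ of $X$, and let
\[R^n:=\prod_{i_0,\dots,i_n}\roi_X(U_{i_0}\cap\dots\cap U_{i_n})\qquad(n\ge0)\]
be the cosimplicial ring of \v Cech cochains. Choose a surjection $P=B[x_1,\dots,x_l]\to R^0$. Since $X$ is separated, it induces surjections $P^n:=P^{\otimes_B(n+1)}\to R^n$. Let $D^n$ be the $p$-adic completion of the divided power envelope of $P^n\to R^n$.

Then $D^\bullet$ is a cosimplicial ring with a surjection to $R^\bullet$. We write $\delta$ for the alternating sum of the coface maps, and $\partial$ for their alternating product on units. The lift of Frobenius on $P$ given by $\phi$ on $B$ and $x_j\mapsto x_j^p$ induces an endomorphism $\phi$ of $D^\bullet$. Applying the same construction to $P\otimes_BB_r\to R^0\otimes_BB_r$ gives cosimplicial rings $D_r^\bullet\to R_r^\bullet$ for $Y_r$, and $\phi$-equivariant maps $D^\bullet\to D^\bullet_{r+1}\to D^\bullet_r$.

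These complexes compute crystalline cohomology, compatibly with restriction and Frobenius:
\begin{equation}\label{eq_Cech}
H^n(D^\bullet)=H^n_\crys(X/B),\qquad H^n(D^\bullet_1)=H^n_\crys(Y/B_1).
\end{equation}
Indeed, because $P$ is a polynomial algebra, $\Spec D^0/p^e$ covers the final object of the crystalline topos of $X$ over $B/p^e$. Its $(n+1)$-fold self-product is $\Spec D^n/p^e$, which is affine, so the structure sheaf has no higher cohomology on it. Hence $D^\bullet/p^e$ computes the cohomology over $B/p^e$, and one passes to the limit over $e$. (Compare \cite[Thm.~V.1.2.5]{Berthelot} or \cite[Lem.~2.4]{BhattdeJong}.)

\begin{lemma}\label{lemma_envelopes}
Let $n\ge0$ and $r\ge1$.
\begin{enumerate}\itemsep0pt
\item The rings $D^n$ and $D^n_r$ are $p$-torsion-free, and on each of them $\phi(a)\equiv a^p$ mod $p$.
\item The map $D^n\to D^n_r$ is surjective, and the kernel $N$ of $D^n_{r+1}\to D^n_r$ satisfies $N^2=0$ and $\phi(N)=0$.
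\end{enumerate}
\end{lemma}

\begin{proof}
For $e\ge1$, lift $R^n$ to a smooth $B/p^e$-algebra $\tilde R$, and lift $P^n\to R^n$ to a surjection $P^n/p^e\to\tilde R$. The divided power envelope of this surjection is again $D^n/p^e$. As it is the envelope of a closed immersion of smooth $B/p^e$-schemes, it is locally a divided power polynomial algebra over $\tilde R$ on local equations of the immersion \cite[Prop.~3.32]{BO78}. The same holds over $B_r/p^e$, with the same equations. Therefore
\[D^n/p^e\text{ is flat over }B/p^e,\qquad D^n_r/p^e=(D^n/p^e)\otimes_BB_r.\]

In particular $D^n/p^e$ and $D^n_r/p^e$ are flat over $\mathbb Z/p^e$ for all $e$, so $D^n$ and $D^n_r$ are $p$-torsion-free. The map $D^n\to D_r^n$ is surjective modulo $p$, hence surjective. Moreover $N\subseteq I^rD^n_{r+1}+p^eD^n_{r+1}$ for all $e$. Since $\phi(I^r)\subseteq I^{2r}\subseteq I^{r+1}$, both $N^2$ and $\phi(N)$ lie in $\bigcap_ep^eD^n_{r+1}=0$.

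Finally, the ring $D^n/p$ is generated by $P^n$ and the elements $x^{[j]}$, where $j\ge1$ and $x\in\ker(P^n\to R^n)$. Its two endomorphisms $\phi$ and $a\mapsto a^p$ agree on $P^n$, and we claim that both kill $x^{[j]}$. Every element $y$ of the divided power ideal satisfies $y^p=p!\,y^{[p]}\in pD^n$. This applies to $x^{[j]}$. It also applies to $x$, giving $\phi(x)\in pD^n$ and hence $\phi(x^{[j]})=\phi(x)^{[j]}\in pD^n$. This proves the congruence on $D^n$, and so on its quotient $D^n_r$.
\end{proof}

\begin{remark}[Logarithm and exponential]
Let $D$ be one of the rings $D^n$, $D^n_r$, and let $J\ni p$ be the kernel of its map to $R^n$ or $R^n_r$. Since $y^p\in pD$ for $y\in J$, every lift to $D$ of a unit of $D/J$ is a unit. The series $\log(1+y)=\sum_{j\ge1}(-1)^{j-1}(j-1)!\,y^{[j]}$ defines a homomorphism $1+J\to D$. For every $p$, including $p=2$, it restricts to an isomorphism $1+p^2D\cong p^2D$ with inverse $\exp$. Both maps commute with $\phi$, the coface maps and the restriction maps. If $u\in1+J$ then $u^p\in1+pD$ and $u^{p^2}\in1+p^2D$, so
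\begin{equation}\label{eq_explog}
\exp(q\log u)=u^q\qquad\text{for }u\in1+J\text{ and }p^2\mid q.
\end{equation}
\end{remark}

\begin{remark}[The Chern class]\label{remark_Chern}
By definition \cite{BerthelotIllusie}, \cite[\S3]{BO83}, $c_1$ is the boundary map of the sequence of crystalline sheaves
\[1\to1+\mathcal J_{Y/B_1}\to\roi_{Y/B_1}^\times\to\roi_Y^\times\to1,\]
followed by $\log$. Suppose that $L\in\Pic(Y)$ is trivial on each $U_i\cap Y$, and let $g\in(D^1_1)^\times$ lift a cocycle in $(R^1_1)^\times$ of transition functions for $L$. Then $\partial g$ maps to $1$ in $R^2_1$, and $\log\partial g\in D^2_1$ represents $c_1(L)$ under \eqref{eq_Cech}. (The sign convention for $c_1$ plays no role below.)
\end{remark}

\subsection{Lifting line bundles via Dwork's lemma}\label{subsection_proof}
The following lemma will supply both the lifted transition functions and their cocycle condition.

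\begin{lemma}\label{lemma_Dwork}
Let $D$ be a ring with a lift of Frobenius $\phi$, and let $N\subseteq D$ be an ideal with $N^2=0$ and $\phi(N)=0$. Assume that $D$ and $D/N$ are $p$-torsion-free, and let $v\in1+pD$. Then every solution in $(D/N)^\times$ of the equation
\[g^p=v\,\phi(g)\]
lifts to a unique solution in $D^\times$.
\end{lemma}

\begin{proof}
Let $g\in D$ be any lift of the given solution; it is a unit. The error $\varepsilon:=g^p-v\phi(g)$ lies in $N\cap pD$, which equals $pN$ because $D/N$ is $p$-torsion-free. For $x\in N$ we have
\[(g+x)^p-v\phi(g+x)=\varepsilon+pg^{p-1}x,\]
and this vanishes for exactly one $x\in N$, namely $x=-g^{1-p}\varepsilon/p$.
\end{proof}

\begin{theorem}\label{theorem_infinitesimal}
Assume that $H^1_\crys(X/B)_\Q\to H^1_\crys(Y)$ is surjective. Let $L\in\Pic(Y)$, and suppose that $c_1(L)\in H^2_\crys(Y)$ lifts to a class $\tilde c\in H^2_\crys(X/B)_\Q$ with $\phi\tilde c=p\tilde c$. Then, for some power $q$ of $p$, the line bundle $L^q$ lifts to a compatible system of line bundles on the schemes $Y_r$, $r\ge1$.
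\end{theorem}

\begin{proof}
Choose the cover so that $L$ is trivial on each $U_i\cap Y$, and take $g\in(D_1^1)^\times$ as in Remark \ref{remark_Chern}. By Lemma \ref{lemma_envelopes}(i) we have $g^p/\phi(g)\in1+pD^1_1$, so we may put
\[z_1:=\log\partial g\in D^2_1,\qquad w_1:=\log\big(g^p/\phi(g)\big)\in D^1_1.\]
Then $z_1$ represents $c_1(L)$, and $(p-\phi)z_1=\log\partial(g^p/\phi(g))=\delta w_1$.

\emph{Step 1: lifting the logarithms.} We claim that $z_1$ and $w_1$ lift to elements $z\in D^2[\frac1p]$ and $w\in D^1[\frac1p]$ which still satisfy
\begin{equation}\label{eq_additive}
(p-\phi)z=\delta w.
\end{equation}
Recall that $D^\bullet\to D^\bullet_1$ is surjective, so coboundaries lift to coboundaries. We can therefore represent $\tilde c$ by a cocycle $z$ which lifts $z_1$. Since $\phi\tilde c=p\tilde c$, there is some $w$ satisfying \eqref{eq_additive}. Its image in $D^1_1[\frac1p]$ has the same coboundary as $w_1$, so it differs from $w_1$ by a cocycle. By the hypothesis on $H^1$, this cocycle lifts to a cocycle in $D^1[\frac1p]$. Subtracting the latter from $w$ proves the claim.

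\emph{Step 2: exponentiating.} Choose a power $q\ge p^2$ of $p$ such that $qz\in p^2D^2$ and $qw\in p^2D^1$, and put
\[h:=\exp(qz)\in1+p^2D^2,\qquad v:=\exp(qw)\in1+p^2D^1.\]
We use the same letters for their images in $D_r^\bullet$. Equation \eqref{eq_additive} becomes
\begin{equation}\label{eq_h}
h^p=(\partial v)\,\phi(h).
\end{equation}
Put $g_1:=g^q$. By \eqref{eq_explog}, in $D_1^\bullet$ we have
\[h=\partial g_1,\qquad g_1^p=v\,\phi(g_1).\]

\emph{Step 3: lifting the transition functions.} By Lemma \ref{lemma_envelopes}, each surjection $D^n_{r+1}\to D^n_r$ satisfies the hypotheses of Lemma \ref{lemma_Dwork}. Taking $n=1$, we lift $g_1$ successively to units $g_r\in D^1_r$ such that $g_r^p=v\phi(g_r)$. Applying $\partial$ gives
\[(\partial g_r)^p=(\partial v)\,\phi(\partial g_r).\]
By \eqref{eq_h}, the units $\partial g_r$ and $h$ of $D^2_r$ solve the same equation, and they agree when $r=1$. The uniqueness in Lemma \ref{lemma_Dwork}, now with $n=2$ and with $\partial v$ in place of $v$, shows by induction that $\partial g_r=h$ for all $r$.

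But $h\equiv1$ mod $p$, so $h$ maps to $1$ in $R^2_r$. The image of $g_r$ in $(R^1_r)^\times$ is therefore a \v Cech $1$-cocycle with values in $\roi_{Y_r}^\times$. These cocycles are compatible as $r$ varies, and the first of them defines $L^q$.
\end{proof}

This completes the proof of Theorem \ref{intro_global}.

\begin{remark}[The choice of lift]
Morrow \cite[Rem.~3.7]{Morrow} points out a difficulty in lifting one order at a time: a badly chosen lift to $Y_r$ may be obstructed even when $L$ itself lifts to $X$. In the proof above, the cochain $w$ is chosen once over $B$, and it determines which lift to take at every order.
\end{remark}

\subsection{Families over $k[[t_1,\dots,t_m]]$}
We finish by deducing Corollary \ref{intro_local}, which was not needed for the main theorem.

\begin{corollary}\label{corollary_local}
Suppose that $f:X\to S=\Spec k[[t_1,\dots,t_m]]$ is smooth and proper, with special fibre $Y$. For $L\in\Pic(Y)[\frac1p]$ these conditions are equivalent:
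\begin{enumerate}\itemsep0pt
\item $L$ is in the image of $\Pic(X)[\frac1p]$.
\item $c_1(L)$ is in the image of $H^2_\crys(X)^{\phi=p}$.
\item $c_1(L)$ is in the image of $H^2_\crys(X)$.
\item $c_1(L)$ is in the image of $H^0_\crys(S,R^2f_*\roi_{X/W})_\Q$.
\end{enumerate}
The same holds with $\Pic(-)_\Q$ in place of $\Pic(-)[\frac1p]$.
\end{corollary}

\begin{proof}
As before, only (iv)$\Rightarrow$(i) requires an argument, and we may suppose that $L$ is a line bundle. Take $B=W[[t_1,\dots,t_m]]$, $I=(t_1,\dots,t_m)$ and $\phi(t_j)=t_j^p$.

By the finiteness and base change theorems \cite[Thms.~7.8 \& 7.24]{BO78}, $R\Gamma_\crys(X/B)$ is a perfect complex whose derived base change to $B/I$ is $R\Gamma_\crys(Y/W)$. The finite $B[\frac1p]$-modules $H^n:=H^n_\crys(X/B)_\Q$ carry the Gauss--Manin connection, and $\phi$ preserves horizontal elements. The completion of $B[\frac1p]$ at a maximal ideal has the form $K'[[t_1-a_1,\dots,t_m-a_m]]$ with $K'/K$ finite. Over such a ring a finite module with integrable connection has a horizontal basis \cite[Prop.~8.9]{Katz}. Hence each $H^n$ is projective, and base change gives $H^n/IH^n\cong H^n_\crys(Y)$. It also follows that $H^n$ embeds in its $I$-adic completion, and that a horizontal element of $IH^n$ is zero.

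In particular $H^1\to H^1_\crys(Y)$ is surjective. Evaluating the section in (iv) on the thickenings $\Spec B/p^e$ of $S$ gives a horizontal lift $\tilde c\in H^2$ of $c_1(L)$. The element $\phi\tilde c-p\tilde c$ is horizontal and lies in $IH^2$, so it is zero. Theorem \ref{theorem_infinitesimal} and Grothendieck's existence theorem now lift $L^q$ to $X$, for some power $q$ of $p$.
\end{proof}

\begin{thebibliography}{99}\itemsep0pt

\bibitem{AKN}
{\sc Antieau, B., Krause, A., and Nikolaus, T.}
Prismatic cohomology relative to $\delta$-rings.
{\tt arXiv:2310.12770}.

\bibitem{Artin}
{\sc Artin, M.}
Algebraic approximation of structures over complete local rings.
{\em Publ. Math. IH\'ES 36} (1969), 23--58.

\bibitem{Berthelot}
{\sc Berthelot, P.}
{\em Cohomologie cristalline des sch\'emas de caract\'eristique $p>0$}.
Lecture Notes in Mathematics 407. Springer, 1974.

\bibitem{BerthelotIllusie}
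{\sc Berthelot, P., and Illusie, L.}
Classes de Chern en cohomologie cristalline.
{\em C. R. Acad. Sci. Paris S\'er. A 270} (1970), 1695--1697 and 1750--1752.

\bibitem{BO78}
{\sc Berthelot, P., and Ogus, A.}
{\em Notes on crystalline cohomology}.
Princeton University Press, 1978.

\bibitem{BO83}
{\sc Berthelot, P., and Ogus, A.}
$F$-isocrystals and de Rham cohomology. I.
{\em Invent. Math. 72} (1983), 159--199.

\bibitem{BhattdeJong}
{\sc Bhatt, B., and de Jong, A.~J.}
Crystalline cohomology and de Rham cohomology.
{\tt arXiv:1110.5001}.

\bibitem{BhattLurie}
{\sc Bhatt, B., and Lurie, J.}
Absolute prismatic cohomology.
{\tt arXiv:2201.06120}.

\bibitem{deJong}
{\sc de Jong, A.~J.}
On a result of Artin.
\url{https://www.math.columbia.edu/~dejong/papers/crystalline.pdf}.

\bibitem{Dwork}
{\sc Dwork, B.}
On the rationality of the zeta function of an algebraic variety.
{\em Amer. J. Math. 82} (1960), 631--648.

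\bibitem{EGA}
{\sc Grothendieck, A.}
\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie.
{\em Publ. Math. IH\'ES 11} (1961).

\bibitem{Kato}
{\sc Kato, K.}
On $p$-adic vanishing cycles (application of ideas of Fontaine--Messing).
In {\em Algebraic geometry, Sendai, 1985}, Adv. Stud. Pure Math. 10 (1987), 207--251.

\bibitem{Katz}
{\sc Katz, N.~M.}
Nilpotent connections and the monodromy theorem: applications of a result of Turrittin.
{\em Publ. Math. IH\'ES 39} (1970), 175--232.

\bibitem{LazdaPal}
{\sc Lazda, C., and P\'al, A.}
Cycle classes in overconvergent rigid cohomology and a semistable Lefschetz $(1,1)$ theorem.
{\tt arXiv:1701.05017}.

\bibitem{Morrow}
{\sc Morrow, M.}
A Variational Tate Conjecture in crystalline cohomology.
{\em J. Eur. Math. Soc. 21} (2019), 3467--3511.
Numbering follows the preprint {\tt arXiv:1408.6783}.

\bibitem{Morrow2}
{\sc Morrow, M.}
$K$-theory and logarithmic Hodge--Witt sheaves of formal schemes in characteristic $p$.
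{\tt arXiv:1512.04703}.

\bibitem{Ogus}
{\sc Ogus, A.}
$F$-isocrystals and de Rham cohomology. II: Convergent isocrystals.
{\em Duke Math. J. 51} (1984), 765--850.

\end{thebibliography}
\end{document}
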